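\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cA{{\cal A}}
\begin{document}
\begin{center}
{\LARGE \bf Rotating black holes have no\\[2mm] conformally short hair}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a no short hair theorem for stationary, axisymmetric, circular black holes with a non-degenerate horizon, allowing arbitrary backreaction. Matter obeying the dominant energy condition cannot be confined to a collar around the horizon whose conformal width is a universal constant, independent of the mass, the spin and the matter model. When the trace of the stress tensor is non-positive we also obtain a sum rule, which extends the theorem of N\'u\~nez, Quevedo and Sudarsky to rotating holes. For test matter on Kerr it gives the optimal bound: the hair passes the radius of the prograde light ring. For every non-zero spin this is less than $3/2$ horizon radii in areal terms, but it always exceeds $\sqrt3$ horizon radii in quasi-isotropic terms.
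\end{abstract}

A stationary axisymmetric vacuum black hole is fixed by its mass and angular momentum \cite{CR}. The {\it no hair conjecture} asserted that matter would not spoil this simplicity, and it has been contradicted by both static \cite{Biz} and rotating \cite{rot} solutions. N\'u\~nez, Quevedo and Sudarsky (NQS) \cite{NQS} found that part of it survives. On a static spherical black hole, hair whose energy density dominates its pressures, and whose stress tensor has trace $T\le0$, reaches past $3/2$ times the horizon radius. They conjectured the bound $\frac32\sqrt{A/4\pi}$ for every stationary black hole of area $A$.

Hod \cite{Hod1} identified the innermost photon sphere as the relevant surface, and Ghosh, Sk and Sarkar \cite{GSS} freed that statement from the field equations. Acharya and Sarkar \cite{AS} treated static axisymmetric holes with convex, totally umbilical equipotentials. Certain static fluid configurations have also been excluded without any spatial symmetry \cite{SYY}.

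Much less is known when the hole rotates. There is a bound for a linear massive scalar field on Kerr \cite{Hod2}, although the same field can be concentrated at arbitrarily small coordinate distance from an extreme Kerr--Newman horizon \cite{Hod3}. The closest work to ours is that of Ghosh and Singha \cite{GS}. They bound the hair along the symmetry axis, for a class of metrics in which the Klein--Gordon equation separates. These results leave open whether a general self-gravitating rotating black hole obeys any universal bound.

In this letter we show that it does, if length is measured with the conformal structure of the meridional plane. Theorem 1 is the universal bound. It needs no separability, no smallness of the matter and no condition on the trace, but we do not compute its constant. Theorem 2 adds the trace condition and locates the hair explicitly in terms of the metric, also when the hair extends to infinity. Theorem 3 evaluates that bound on Kerr and shows that it is optimal there.

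We consider circular black holes with a connected non-degenerate horizon, in quasi-isotropic coordinates \cite{Bar}:
\be
g=-e^{2\nu}dt^2+e^{2\sigma}(d\varphi-\omega\,dt)^2+e^{2\lambda}(dx^2+d\theta^2).
\label{metric}
\ee
The four functions depend on $x\ge0$ and $0\le\theta\le\pi$, and the horizon is $x=0$. The quasi-isotropic radius is $\bar r=\frac c2e^x$, with $c>0$ a constant, so that $e^x=\bar r/\bar r_H$. We write $\nabla$ for the flat gradient in $(x,\theta)$, $\oint$ for $\int_0^\pi d\theta$, and
\[
w=\nu+\sigma,\qquad W=e^w,\qquad s=\tfrac12e^{\sigma-\nu}\nabla\omega .
\]
Subscripts $x,\theta$ denote derivatives of scalars, and components of vectors and tensors.

Regularity means that $\nu-\ln\sinh x$, $\sigma-\ln\sin\theta$, $\omega$ and $\lambda$ are smooth and even across the horizon and the axis, that $\omega$ is constant on the horizon, and that $e^\lambda=e^\sigma/\sin\theta$ on the axis. From asymptotic flatness we use only that $s\to0$, and that $\nu$, $\sigma-\ln(\bar r\sin\theta)$ and $\lambda-\ln\bar r$ tend to zero with their gradients, uniformly as $x\to\infty$.

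Let $\rho$, $j$, $p$ and $P$ be the energy density, the azimuthal momentum density, the azimuthal pressure and the sum of the two meridional pressures. They are measured by the observers normal to $t=\rm const$, and {\it each is multiplied by} $8\pi e^{2\lambda}$. The dominant energy condition (DEC) implies
\be
\rho+p\ge2|j|,\qquad |p|\le\rho,\qquad |P|\le2\rho,\qquad 8\pi|T_{xx}|\le\rho,\qquad 8\pi|T_{x\theta}|\le\rho .
\label{dec}
\ee
The condition $T\le0$ reads $P\le\rho-p$.

Einstein's equations \cite{Bar}, together with the integrability condition for $\omega$, are
\be
\begin{aligned}
E_1&\equiv\nabla^2\nu+\nabla\nu\cdot\nabla w-2|s|^2=\tfrac12(P+\rho+p),\\
E_2&\equiv\nabla^2\sigma+\nabla\sigma\cdot\nabla w+2|s|^2=\tfrac12(P-\rho-p),\\
E_3&\equiv\nabla\cdot s+2\nabla\sigma\cdot s=-j,\\
E_4&\equiv\nabla\times s+\nabla(\nu-\sigma)\times s=0,\\
E_5&\equiv\nabla^2\lambda-\nabla\nu\cdot\nabla\sigma-|s|^2=\tfrac12(p-\rho-P),
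\end{aligned}
\label{ein}
\ee
where $v\times s=v_xs_\theta-v_\theta s_x$, and
\be
\begin{aligned}
G_{xx}&\equiv w_{\theta\theta}+\nu_\theta^2+\sigma_\theta^2+\nabla\nu\cdot\nabla\sigma
+\lambda_xw_x-\lambda_\theta w_\theta+s_x^2-s_\theta^2=8\pi T_{xx},\\
G_{x\theta}&\equiv-w_{x\theta}-\nu_x\nu_\theta-\sigma_x\sigma_\theta
+\lambda_xw_\theta+\lambda_\theta w_x+2s_xs_\theta=8\pi T_{x\theta}.
\end{aligned}
\label{con}
\ee
The sum of the first two equations is
\be
\nabla^2W=PW.
\label{W}
\ee
Direct differentiation shows that, for {\it arbitrary} $\nu,\sigma,\lambda$ and $s$, these expressions satisfy the Bianchi identity
\be
\frac{\partial_x(WG_{xx})+\partial_\theta(WG_{x\theta})}{W}
=(\sigma_x+\lambda_x)E_1+(\nu_x+\lambda_x)E_2+2s_xE_3-2s_\theta E_4+w_xE_5 .
\label{bianchi}
\ee
On a solution, the right hand side equals $-\cF$, where
\be
\cF=\nu_x\rho-\sigma_xp+2s_xj-\lambda_xP .
\label{F}
\ee
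Integrals of (\ref{bianchi}) are virial identities, akin to those used for rotating stars \cite{vir}.

We must now say what ``short'' means. Both $x$ and $W$ are intrinsically defined and vanish on the horizon. The first is a conformal distance, and the second is the redshift factor times the circumferential radius. We call
\[
{\cal C}_\ell=\{\,x\le\ell,\quad W\le c\,\sinh\ell\,\sin\theta\,\}
\]
the {\it collar of width} $\ell$. For Kerr, $W=c\sinh x\sin\theta$, and the second inequality follows from the first. It also follows for any compactly supported matter with $P\ge0$, because (\ref{W}) and the maximum principle then give $W\le c\sinh x\sin\theta$. This covers fluids with non-negative pressure, collisionless matter, and all traceless matter obeying the DEC. In these cases the collar is simply $\bar r\le e^\ell\,\bar r_H$.

Our main result is the following.

\medskip
{\bf Theorem 1}: There is an absolute constant $\ell>0$ with this property. If (\ref{metric}) is a regular asymptotically flat solution of Einstein's equations, whose stress tensor obeys the DEC and vanishes outside ${\cal C}_\ell$, then the stress tensor vanishes everywhere and the solution is Kerr.

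\medskip
{\bf Proof:} We compare the solution with a Kerr metric. The virial identity will bound the matter, together with the deviation from Kerr near the horizon, by the deviation farther out. The vacuum equations will bound the latter by a small multiple of the former. Throughout, $C$ denotes absolute constants.

Rescale so that $c=1$. For $x>\ell$, the equation $E_3=0$ gives a twist potential $\chi$ with $\nabla\chi=e^{2\sigma}(-s_\theta,s_x)$. It is constant on each half of the axis, and $\chi|_{\theta=\pi}-\chi|_{\theta=0}=-4J$ defines the total angular momentum. A hat will refer to the Kerr metric with $M^2-a^2=1$ and $aM=J$, which exists for every $J$. We choose $\hat\chi=\chi$ on both halves of the axis. With
\[
r=M+\cosh x,\quad y=\sinh x,\quad \Sigma=r^2+a^2\cos^2\theta,\quad \cA=(r^2+a^2)^2-a^2y^2\sin^2\theta,
\]
one has $y^2=r^2-2Mr+a^2$, $\partial_x=y\,\partial_r$ and
\be
\hat W=y\sin\theta,\quad e^{2\hat\lambda}=\Sigma,\quad \hat\omega=\frac{2Mar}{\cA},\quad
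\frac{e^{2\hat\sigma}}{\sin^2\theta}=\frac{\cA}{\Sigma}=r^2+a^2+\frac{2Mra^2\sin^2\theta}{\Sigma}.
\label{kerr}
\ee
The ratios $M/r$, $|a|/r$ and $y/r$ are at most one, while $\Sigma\ge r^2$ and $\cA\ge r^4$. The last expression in (\ref{kerr}) has $r$-derivative at least $2r-2Ma^2/r^2\ge0$. Also $\hat\lambda_x=ry/\Sigma\ge y/2r$, and $\hat\omega_\theta$ contains a factor $y^2$. Hence, {\it uniformly in the spin},
\be
|\nabla(\hat\sigma-\ln\sin\theta)|+|\nabla\hat\lambda|+|\hat s|\le C,\qquad
\hat\sigma_x\ge0,\qquad |\hat s_\theta|\le C\hat\lambda_x .
\label{unif}
\ee
We write $\delta\sigma=\sigma-\hat\sigma$, and similarly for the other fields, and set
\[
b=\delta w,\qquad u^2=|\nabla\delta\sigma|^2+|\delta s|^2,\qquad u\ge0 .
\]

(i) We begin with the virial identity. Each expression in (\ref{ein}) and (\ref{con}) is a polynomial of degree two in the fields and their derivatives, and vanishes on Kerr. It is therefore exactly the sum of a part linear and a part quadratic in the differences, which we label $(1)$ and $(2)$. Linearizing (\ref{bianchi}) at Kerr shows that the linear parts satisfy (\ref{bianchi}) with hatted coefficients. Substituting $E^{(1)}_k=E_k-E_k^{(2)}$ gives the exact relation
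\be
\partial_x(\hat WG^{(1)}_{xx})+\partial_\theta(\hat WG^{(1)}_{x\theta})=-\hat W(\hat\cF+Q).
\label{exact}
\ee
Here $\hat\cF$ is (\ref{F}) with hatted coefficients and the actual matter, and
\[
\begin{aligned}
Q={}&\hat\nu_x|\nabla\delta\sigma|^2+\hat\sigma_x|\nabla\delta\nu|^2+\hat\lambda_x|\nabla b|^2
+(\hat\nu_x-3\hat\sigma_x)|\delta s|^2\\
&+4\hat s_x\,\nabla\delta\sigma\cdot\delta s-2\hat s_\theta\,(\nabla b-2\nabla\delta\sigma)\times\delta s .
\end{aligned}
\]
By (\ref{unif}), the second term of $Q$ is non-negative, and
$2|\hat s_\theta||\nabla b||\delta s|\le\hat\lambda_x|\nabla b|^2+C|\delta s|^2$. Using $\hat\nu_x=\coth x-\hat\sigma_x$ and (\ref{dec}), we get $\hat\cF+Q\ge(\coth x-C)(\rho+u^2)$. So there is an absolute constant $x_1\in(0,1]$ such that
\[
\hat W(\hat\cF+Q)\ge\tfrac12(\rho+u^2)\sin\theta\qquad\hbox{for }x\le x_1 .
\]

Our aim is to prove that
\[
I=\int_0^{x_1/2}dx\oint(\rho+u^2)\sin\theta
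\]
vanishes. We introduce an intermediate scale $\eta$, to be fixed later, with $2\ell\le\eta\le x_1/8$. Constants depending only on $\eta$ are written $C_\eta$.

The regularity conditions make $G^{(1)}_{xx}$ bounded at the horizon. They also make $G^{(1)}_{x\theta}$ bounded at the axis, where its only singular coefficient, $\cot\theta$, multiplies $\delta\lambda_x-\delta\sigma_x$. Neither boundary contributes to the integral of (\ref{exact}). In vacuum $G^{(1)}_{xx}=-G^{(2)}_{xx}$, and thus
\be
I\le2\oint\hat WG^{(2)}_{xx}\qquad\hbox{at every }x\in[x_1/2,\,x_1].
\label{I1}
\ee

(ii) Next we estimate $b$. For $x>\ell$ the function $W-\hat W$ is harmonic, vanishes on the axis and is $o(e^x)$. Hence $W-\hat W=\sum_{n\ge1}c_ne^{-nx}\sin n\theta$ there. Green's formula and (\ref{W}) give
\[
c_n=-\frac2{n\pi}\int_0^\ell dx\oint PW\sinh nx\,\sin n\theta .
\]
Since the matter lies in the collar, $|c_n|\le Ce^{n\ell}\ell^2I$.

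There is also a bound that does not involve $I$. On the support of the matter, both $W$ and $\hat W$ lie in $[0,\sinh\ell]$. By the maximum principle $|W-\hat W|\le\sinh\ell$ everywhere, so $|c_n|\le Ce^{n\ell}\ell$. Put $K=\min(\ell,\ell^2I)$, so that
\be
K\le\ell,\qquad K^2\le\ell^3I .
\label{K}
\ee
We now sum the series for $e^b-1=(W-\hat W)/\hat W$ and its derivatives. If $\ell$ is small enough in terms of $\eta$,
\be
|b|+|\nabla b|+|\nabla\nabla b|+|b_\theta\cot\theta|\le C_\eta Ke^{-2x}\le\tfrac12\qquad\hbox{for }x\ge\eta .
\label{b}
\ee
For $x\ge x_1/4$ the constant $C_\eta$ can be replaced by an absolute one.

On $[x_1/2,x_1]$, subtract the vacuum equations (\ref{con}) for the two metrics. By (\ref{unif}) and (\ref{b}), both $\delta\lambda_xw_x-\delta\lambda_\theta w_\theta$ and $\delta\lambda_xw_\theta+\delta\lambda_\theta w_x$ are bounded in absolute value by $C(K+u+u^2)/\sin\theta$. Since $|\nabla w|\ge1/(2\sin\theta)$, it follows that $|\nabla\delta\lambda|\le C(K+u+u^2)$.

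Now $G^{(2)}_{xx}$ is $\delta\lambda_xb_x-\delta\lambda_\theta b_\theta$ plus a quadratic form in $\nabla b$, $\nabla\delta\sigma$ and $\delta s$ with constant coefficients. Therefore $|G^{(2)}_{xx}|\le C(u^2+K^2)$, and averaging (\ref{I1}) yields
\be
I\le C\int_{x_1/2}^{x_1}dx\oint u^2\sin\theta+CK^2 .
\label{I2}
\ee

(iii) We turn to the vacuum region, where we use the harmonic map comparison of the uniqueness proofs \cite{map}. Let $\cL=W^{-1}\nabla\cdot W\nabla=\hat\cL+\nabla b\cdot\nabla$. The operator $\hat\cL$ is the Laplacian of ${\mathbb H}^2\times S^2$ acting on functions of the two polar distances $x,\theta$, so the axis is not a boundary for it.

The vacuum equations $E_2=E_4=0$ say that $\Phi=(\sigma,\chi)$ is an $\cL$-harmonic map into the hyperbolic plane $d\sigma^2+e^{-4\sigma}d\chi^2$, of curvature $-4$. The map $\hat\Phi$ is $\hat\cL$-harmonic. Its tension with respect to $\cL$ is thus $\tau=\nabla b\cdot\nabla\hat\Phi$, and $|\tau|\le C_\eta Ke^{-2x}$, again with an absolute constant for $x\ge x_1/4$. The distance $d$ between the two maps is given by
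\[
\cosh2d=\cosh2\delta\sigma+2e^{-2\sigma-2\hat\sigma}(\delta\chi)^2 .
\]
Near the axis $\delta\chi$ is $\sin^4\theta$ times a smooth even function, so $d^2$ is smooth there. Integrating $\delta\chi_\theta$ from the nearer half of the axis, and using $s,\hat s\to0$, shows that $d\to0$ at infinity.

Let $V$ and $\hat V$ be $\nabla\Phi$ and $\nabla\hat\Phi$, written in a frame parallel along the geodesic from $\hat\Phi$ to $\Phi$. Let $\perp$ denote the component normal to this geodesic. The second variation formula for the distance \cite{SY} gives
\be
\tfrac12\cL\,d^2\ge|V-\hat V|^2+d\tanh d\;|V_\perp+\hat V_\perp|^2-d\,|\tau| .
\label{hess}
\ee
Indeed, in curvature $-4$ the normal part of the Hessian of $d$ is
$\coth d\,|V_\perp-\hat V_\perp|^2+\tanh d\,|V_\perp+\hat V_\perp|^2$, and $d\coth d\ge1$. The first variation gives $|d_i|\le|V_i-\hat V_i|$ for $i=x,\theta$.

The quantity $u$ compares the same two gradients in the frame $(\partial_\sigma,e^{2\sigma}\partial_\chi)$. The angle $\alpha$ between a geodesic and $\partial_\sigma$ changes at the rate $2|\sin\alpha|$ per unit length. Call its values at the two ends $\hat\alpha$ and $\alpha$. The two ways of comparing differ by a rotation through $\alpha-\hat\alpha$, and $|\alpha-\hat\alpha|\le2d$. As $|\hat V_x|\le C$, we have
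\be
|d_x|\le u+Cd,\qquad u\le|V-\hat V|+|\alpha-\hat\alpha|\,|\hat V| .
\label{frames}
\ee

Set $Y(x)=\oint d^2\sin\theta$. By (\ref{hess}),
\be
\tfrac12\hat\cL\,d^2\ge|\nabla d|^2-d\,|\nabla b||\nabla d|-d\,|\tau|\ge-\tfrac14d^2|\nabla b|^2-d\,|\tau| .
\label{sub}
\ee
Hence $(\sinh x\;Y')'\ge-C_\eta e^{-x}(K\sqrt Y+K^2Y)$ for $x\ge\eta$. Choose $x_2\in[\eta,2\eta]$ at which $\oint u^2\sin\theta\le I/\eta$, and let $Y_*=\sup_{x\ge x_2}Y$. For $x\ge x_2$ we obtain
\[
-\sinh x\;Y'(x)\le\Psi\equiv\sinh x_2\,|Y'(x_2)|+C_\eta\big(K\sqrt{Y_*}+K^2Y_*\big).
\]
Integration from infinity gives
\be
Y(x)\le\Psi\ln\coth(x/2),\qquad Y_*\le\Lambda\Psi,\qquad \Lambda\equiv\ln\coth(\eta/2).
\label{Y}
\ee
On the other hand, (\ref{frames}) implies $|Y'(x_2)|\le C(\sqrt{Y_*I/\eta}+Y_*)$. Therefore
\[
\Psi\le C\sqrt{\eta\Lambda I\Psi}+C\eta\Lambda\Psi+C_\eta\big(K\sqrt\Psi+K^2\Psi\big).
\]
Note that $\eta\Lambda\to0$ as $\eta\to0$. For small $\eta$, and then small $\ell$, the terms containing $\Psi$ on the right can be absorbed, leaving
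\be
\Psi\le C\eta\Lambda\,I+C_\eta K^2 .
\label{Psi}
\ee

(iv) It remains to bound the integral in (\ref{I2}) by $\Psi$. Let $D$ be the maximum of $d$ on $[x_1/3,2x_1]$. By (\ref{sub}), $\hat\cL(d^2+K^2)\ge-C(d^2+K^2)$ on $[x_1/4,3x_1]$. The local maximum principle \cite{GT} bounds a non-negative subsolution, on an interior region, by a constant times its integral. With (\ref{Y}) this gives
\be
D^2\le C(\Psi+K^2).
\label{D}
\ee
Fix a cutoff $\zeta(x)$ equal to one on $[x_1/2,x_1]$ and supported in $(x_1/3,2x_1)$, where $W$ is comparable to $\sin\theta$. We claim that
\be
\iint\zeta^2u^2\,W\,dx\,d\theta\le C(D^2+K^2).
\label{cacc}
\ee

Suppose first that $D\le1$. Gronwall's inequality gives $|\alpha-\hat\alpha|\le Cd\,|\sin\hat\alpha|$. Since
$\hat V_\perp=-\sin\hat\alpha\,\nabla\hat\sigma+\cos\hat\alpha\;e^{-2\hat\sigma}\nabla\hat\chi$, we also have $|\sin\hat\alpha||\hat V|\le|\hat V_\perp|+2|\hat s|$. So (\ref{frames}) yields
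\[
u^2\le C\big(|V-\hat V|^2+d^2|V_\perp+\hat V_\perp|^2+d^2\big).
\]
Multiplying (\ref{hess}) by $\zeta^2W$ and integrating by parts twice now proves (\ref{cacc}).

Suppose instead that $D>1$. The equations $E_2=0$ for the two metrics give $\big|\cL\,\delta\sigma+2|s|^2\big|\le C$, and we have $|\delta\sigma|\le D$. Integrating against $\zeta^2W$ gives $\iint\zeta^2|s|^2W\le CD$. Integrating against $\zeta^2W\delta\sigma$ then gives $\iint\zeta^2|\nabla\delta\sigma|^2W\le CD^2$. Since $\hat s$ is bounded, (\ref{cacc}) follows again.

Finally, we combine (\ref{I2}), (\ref{cacc}), (\ref{D}), (\ref{Psi}) and (\ref{K}):
\be
I\le\big(C\eta\Lambda+C_\eta\ell^3\big)\,I .
\ee
Fix $\eta$, and then $\ell$, so that the bracket is less than one and the earlier smallness requirements hold. None of these choices depends on the solution. Then $I=0$. Thus $\rho=0$, and by the DEC there is no matter. Moreover $u=0$ for $x\le x_1/2$, and $K=\Psi=0$. Hence $W$, $\sigma$ and $s$ take their Kerr values everywhere, and so do $\omega$ and, by (\ref{con}), $\lambda$. Q.~E.~D.

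\medskip
The theorem concerns a non-empty class, since self-gravitating matter of compact support does exist around rotating holes \cite{Jab}. It can also be read as a stronger form of Kerr uniqueness: inside the collar, the vacuum equations may be replaced by the DEC.

Hair made of fields usually extends to infinity, and without a trace condition its profile can be very steep \cite{BH}. We therefore restore the condition $T\le0$. Let $\Omega_\pm=\omega\pm e^{\nu-\sigma}$ be the angular velocities of the two azimuthal null directions, whose critical points are the light rings \cite{CH}. Define
\[
f^\pm=\frac{\pm\nabla\Omega_\pm}{\Omega_+-\Omega_-}=\tfrac12\nabla(\nu-\sigma)\pm s,\qquad
f^0=\tfrac12\nabla w-\nabla\lambda,
\]
\be
\Gamma=\min(f^+_x,f^-_x,f^0_x)+2\min(0,\lambda_x).
\ee
Then $x\Gamma\to\frac12$ at the horizon and $\Gamma\to-\frac12$ at infinity. Let $x_*>0$ be the least value of $x$ at which $\Gamma$ has a zero.

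\medskip
{\bf Theorem 2}: Let $T_{\mu\nu}$ be a stationary, axisymmetric, conserved stress tensor on (\ref{metric}), which may or may not be the source of the metric. Suppose that it obeys the DEC and $T\le0$, that $\rho$ is bounded near the horizon, and that the energy $\iint W\rho\,dx\,d\theta$ is finite. Then $\cE(x)=8\pi\oint WT_{xx}$ vanishes at the horizon and is non-increasing on $[0,x_*]$, and
\be
\iint_{\Gamma<0}|\Gamma|\,W\rho\,dx\,d\theta\ \ge\ \iint_{\Gamma>0}\Gamma\,W\rho\,dx\,d\theta .
\label{sum}
\ee
In particular, non-trivial hair extends beyond $x_*$.

\medskip
{\bf Proof:} The $x$ component of the conservation law is
$8\pi[\partial_x(WT_{xx})+\partial_\theta(WT_{x\theta})]=-W\cF$. We rearrange (\ref{F}) as
\be
2\cF=f_x^+(\rho+p+2j)+f_x^-(\rho+p-2j)+f^0_x(2\rho-2p)+2\lambda_x(\rho-p-P).
\label{null}
\ee
The four brackets are non-negative. The first three add up to $4\rho$, and the last is at most $4\rho$. Hence $\cF\ge2\Gamma\rho$. As $W$ vanishes on the axis and on the horizon,
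\[
\cE(0)=0,\qquad \cE'\le-2\oint\Gamma W\rho .
\]
By (\ref{dec}), $|\cE|\le\oint W\rho$, which is integrable in $x$. So $\cE\to0$ along some sequence $x\to\infty$, and (\ref{sum}) follows. If $\rho$ vanished for $x>x_*$, the left side of (\ref{sum}) would be zero, which would force $\rho\equiv0$. Q.~E.~D.

\medskip
The shear stresses, whose sign is the obstacle in \cite{AS,GS}, are absent from (\ref{null}) because $\partial_x$ is a conformal Killing vector of the meridional plane. Note also that an energy density of order $\bar r^{-3-\epsilon}$ is allowed, whereas \cite{NQS,GS} need decay faster than $\bar r^{-4}$.

In the static spherical case, with areal radius $r$, one has $\Gamma=\frac12\partial_x(\nu-\ln r)$. Thus $x_*$ is the innermost photon sphere, as in \cite{Hod1,GSS}. With $\mu=1-2m(r)/r$, Einstein's equations give $4\sqrt\mu\,\Gamma=1-3\mu+8\pi r^2{T^r}_r$. For $r<\frac32r_H$ we have $\mu<\frac13$, so $\Gamma>0$ near any zero of $\cE$. Once negative, $\cE$ cannot return to zero in that range. This recovers the NQS radius.

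For rotating holes, the bound is optimal on Kerr. From now on $r$ is the Boyer--Lindquist radius, $c=\sqrt{M^2-a^2}$, $r=M+c\cosh x$, $y=c\sinh x$ and $r_+=M+c$. The prograde light ring lies at the root $r_\gamma>r_+$ of $r^2-3Mr+2a\sqrt{Mr}$ \cite{BPT}.

\medskip
{\bf Theorem 3}: On a Kerr background with $0\le a<M$, the surface $x=x_*$ is $r=r_\gamma$, and
\be
\tanh x_*=\tfrac12\sqrt{r_\gamma/M},\qquad\hbox{so that}\qquad e^{x_*}>\sqrt3 .
\label{root3}
\ee
If $a>0$, then for every $R>r_\gamma$ there is a smooth, non-zero, traceless stress tensor that satisfies the hypotheses of Theorem 2 and is supported in $r<R$.

\medskip
{\bf Proof:} Put $v=a\sin\theta$. Then
\[
\Omega_\pm=\frac{v\pm y}{\sin\theta\,(r^2+a^2\pm vy)},\qquad
f_x^\pm=\frac{H_\pm}{2y\Sigma}\,\frac{r^2+a^2\mp vy}{r^2+a^2\pm vy},\qquad f^0_x=\frac{H_0}{2y\Sigma},
\]
where
\[
H_0=(r-M)(r^2+a^2-v^2)-2ry^2,\qquad H_\pm=H_0\mp2rvy .
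\]
Since $\lambda_x>0$ and $H_+\le H_0\le H_-$, we have $\Gamma>0$ exactly where $H_+>0$. At fixed $r$, $H_+$ is least on the equator, where it equals $r[Mr-(y+a)^2]$. This is positive precisely when $y<\sqrt{Mr}-a$, that is, when $r<r_\gamma$. At $r_\gamma$ we have $y=\sqrt{Mr}-a=\frac12(r-M)\sqrt{r/M}$, which gives (\ref{root3}).

For the last statement take $p=\rho$, $T_{x\theta}=0$ and $8\pi WT_{\theta\theta}=-8\pi WT_{xx}=q\ge0$, with no components mixing $(t,\varphi)$ and $(x,\theta)$. This tensor is traceless. In terms of $U_\pm=W(\rho\pm j)$, the conservation law is
\be
U_+f^++U_-f^-=(q_x,-q_\theta).
\label{bal}
\ee
Where $U_\pm>0$, an azimuthal boost removes $j$ and leaves $\rho=p=\sqrt{U_+U_-}/W$. So the DEC holds if $q\le\sqrt{U_+U_-}$.

Let $\vartheta=\theta-\pi/2$, and consider the matrix
\[
N=\begin{pmatrix}f_x^+&f_x^-\\ f^+_\theta/\vartheta&f^-_\theta/\vartheta\end{pmatrix},
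\]
which is smooth by reflection symmetry. At the light ring $f^+_x=0$ and $f^-_x>0$. Also $f^+_\theta/\vartheta>0$ there, because $\Omega_+$ has negative derivative with respect to $\sin\theta$. Hence $\det N<0$ and $f_x^+<0<f^-_x$ at $(x_0,\pi/2)$, for any $x_0$ slightly larger than $x_*$. Both entries of $N^{-1}(0,1)^{\rm T}$ are then positive at that point.

Set $Z=[(x-x_0)^2+\vartheta^2]/\epsilon^2$. Let the tensor vanish for $Z\ge1$, and for $Z<1$ take
\[
q=e^{-1/(1-Z)},\qquad
\begin{pmatrix}U_+\\U_-\end{pmatrix}=\frac{2q}{\epsilon^2(1-Z)^2}\,N^{-1}\begin{pmatrix}x_0-x\\1\end{pmatrix}.
\]
This is smooth and solves (\ref{bal}). For small $\epsilon$ it satisfies $U_\pm\ge q$. Q.~E.~D.

\medskip
Some exact values are listed in table 1. For $a>0$ the polynomial defining $r_\gamma$ takes the value $2a\sqrt{3Mr_+/2}-9a^2/4>0$ at $r=\frac32r_+$, so $r_\gamma<\frac32r_+$. A surface of constant $t$ and $r$ has area at most $4\pi(r^2+a^2)$, while $A=4\pi(r_+^2+a^2)$. The rings just constructed can therefore be enclosed by a sphere of areal radius less than $\frac32\sqrt{A/4\pi}$. Thus, for test matter satisfying the NQS conditions, the areal bound fails at {\it every} non-zero spin. The factor $\frac32$ cannot be replaced by any constant above one, since $r_\gamma$ and $r_+$ both tend to $M$ as $a\to M$. In that limit the conformal distance tends to $\frac12\ln3$, which is why we have used it to measure the hair.

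The lower bound of Theorem 3 is stable under weak backreaction. The function $x\Gamma$ depends continuously on $\nu-\ln\sinh x$, $\sigma-\ln\sin\theta$, $\omega$ and $\lambda$ in the $C^1$ norm. Fix a Kerr metric and any $X$ below its value of $x_*$, for instance $X=\frac12\ln3$. By Theorem 2, every self-gravitating hairy black hole that obeys its hypotheses, and is close enough to that metric on $x\le X$, has hair beyond $X$.

For arbitrarily heavy hair we have proved that a universal width exists, but we have not found its best value. Theorem 3 suggests what it is under the NQS conditions, and we leave this as a conjecture: {\it hair that obeys the DEC and $T\le0$ always leaves the collar of width $\frac12\ln3$.} Degenerate horizons and non-circular metrics also remain open.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
$a/M$ & $r_\gamma/M$ & $r_\gamma/r_+$ & $e^{x_*}=\bar r_\gamma/\bar r_H$\\ \hline
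$0$ & $3$ & $3/2$ & $2+\sqrt3$\\ \hline
$9/16$ & $9/4$ & $36/(16+5\sqrt7)$ & $\sqrt7$\\ \hline
$1/\sqrt2$ & $2$ & $4-2\sqrt2$ & $1+\sqrt2$\\ \hline
$\to1$ & $\to1$ & $\to1$ & $\to\sqrt3$\\ \hline
\end{tabular}
\end{center}

\noindent{\bf Table 1.} The radius that test hair on Kerr must exceed, by Theorem 3. The last two columns give its ratio to the horizon radius in the Boyer--Lindquist and the quasi-isotropic coordinate.

\end{document}
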